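\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\HH}{\mathrm H}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\an}{\mathrm{an}}
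\newcommand{\et}{\textnormal{\'et}}
\newcommand{\ca}[1]{\mathcal{#1}}

\title{\Large\textbf{On the integral Hodge conjecture\\ for real products of elliptic curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Let $A$ be a real abelian variety whose complexification is a product of elliptic curves with algebraically independent $j$-invariants. We determine the image of the real cycle class map of $A$, in all dimensions and codimensions: a real integral Hodge class is algebraic if and only if, for every $n$, its K\"unneth component with $n$ odd factors has Hochschild-Serre filtration at least $n/3$. This gives an explicit basis of the algebraic cohomology of $A(\RR)$, and shows that the real integral Hodge conjecture fails for a product of five elliptic curves. For one-cycles, we prove that it holds on every product of real elliptic curves, and on a dense subset of the moduli space of principally polarized real abelian varieties of any dimension.
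\end{abstract}

\section{Introduction}

A subvariety of a smooth projective real variety $X$ has a class in the cohomology of $X(\CC)$ and, by Borel and Haefliger \cite{BH}, a class in $\HH^\ast(X(\RR),\FF)$. The classes of the second kind generate a subring $\HH^\ast_{\alg}(X(\RR),\FF)$, which is hard to compute even when the cycle classes on $X_\CC$ are completely understood. Both classes come from a single class in equivariant cohomology for $G=\mathrm{Gal}(\CC/\RR)$. Benoist and Wittenberg \cite{BW20} single out, by a Hodge-theoretic and a topological condition, a subgroup of $\HH^{2k}_G(X(\CC),\ZZ(k))$ that receives the cycle class map
\begin{equation}\label{eq:cl}
\CH^k(X)\longrightarrow \Hdg^{2k}_G(X(\CC),\ZZ(k))_0 .
\end{equation}
One says that $X$ satisfies the \emph{real integral Hodge conjecture} in codimension $k$ if (\ref{eq:cl}) is onto. For uniruled threefolds, see \cite{BW21} and the recent preprint \cite{Wu}.

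The study of (\ref{eq:cl}) for abelian varieties was begun by de Gaay Fortman \cite{dGF}, who proved that it is surjective modulo torsion in dimension three. This does not extend to higher dimensions, since the complex integral Hodge conjecture fails for very general principally polarized abelian varieties of dimension at least four \cite{EGFS,ES}. The specifically real part of the problem concerns the torsion classes, which vanish on $X(\CC)$. In \cite{dGF}, it is left open already for the cube of an elliptic curve.

\begin{question}\label{question}
Which real integral Hodge classes on a real abelian variety are algebraic?
\end{question}

\noindent
We give a complete answer for all real abelian varieties that become a very general product of elliptic curves over $\CC$. It involves a third condition on algebraic classes, independent of the two above.

\begin{definition}
An \emph{elliptic product} is a real abelian variety $A$, written as a product of real elliptic curves and of Weil restrictions $\Res_{\CC/\RR}(E)$ of complex elliptic curves. Thus $A_\CC=E_1\times\dots\times E_g$. We call $A$ \emph{generic} if $j(E_1),\dots,j(E_g)$ are algebraically independent over $\QQ$.
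\end{definition}

\noindent
Any real abelian variety $A$ such that $A_\CC$ is a product of elliptic curves with algebraically independent $j$-invariants is a generic elliptic product, because $G$ must permute the factors.

For $n\geq0$, the projector of $\HH^\ast(A(\CC),\ZZ)$ onto the K\"unneth summands with exactly $n$ factors $\HH^1(E_i(\CC),\ZZ)$ is induced by a correspondence $\pi_n$ defined over $\RR$ (Section \ref{sec:projectors}). Let $F^\bullet$ be the Hochschild-Serre filtration on equivariant cohomology. The main result of this paper is the following.

\begin{theorem}\label{thm:main}
Let $A$ be a generic elliptic product. A class $\alpha\in\Hdg^{2k}_G(A(\CC),\ZZ(k))_0$ is algebraic if and only if
\[
\pi_n(\alpha)\in F^{\lceil n/3\rceil}\HH^{2k}_G(A(\CC),\ZZ(k))\qquad\text{for every } n\geq0 .
\]
\end{theorem}

\begin{corollary}\label{cor:failure}
Let $A$ be a generic elliptic product of dimension $g$. Suppose that $r$ of its factors are elliptic curves with disconnected real locus, and that $s$ of them are Weil restrictions. The real integral Hodge conjecture for $A$ fails in codimension $k$ if and only if
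\[
r\geq1,\qquad r+2s\geq5\qquad\text{and}\qquad 3\leq k\leq g-2 .
\]
\end{corollary}

\noindent
For example, by the Lindemann--Weierstrass theorem, it fails for the product of the five curves $y^2=x(x-1)(x-\exp\sqrt q)$ with $q\in\{2,3,5,7,11\}$. In codimension three, the cokernel of (\ref{eq:cl}) is then $(\ZZ/2)^{10}$. These counterexamples differ in nature from those of \cite{EGFS}, as $A_\CC$ satisfies the integral Hodge conjecture in all degrees.

On the real locus, the result becomes very concrete. The ring $\HH^\ast(A(\RR),\FF)$ has a basis of \emph{monomials}, obtained by choosing on each factor of $A$ one of the following classes.
\begin{enumerate}
\item On any factor: the unit $1$, or the class $p$ of the origin.
\item On an elliptic curve with disconnected real locus: the class $e\in\HH^0$ which is the characteristic function of the non-identity component, or the class $x\in\HH^1$ which is non-zero on both components.
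\item On $\Res_{\CC/\RR}(E)$, whose real locus is $E(\CC)$: one of the elements $u,v$ of a fixed basis of $\HH^1(E(\CC),\FF)$.
\end{enumerate}
A monomial has \emph{type} $(a,b,c)$ if it has $a$ factors $x$, has $b$ factors $e$, and has $c$ factors $u$ or $v$.

\begin{theorem}\label{thm:basis}
Let $A$ be an elliptic product. The monomials of type $(a,b,c)$ with $a\geq 2b+c$ are algebraic. If $A$ is generic, they form a basis of $\HH^\ast_{\alg}(A(\RR),\FF)$.
\end{theorem}

\noindent
By comparison, the real integral Hodge conjecture would make every monomial with $a>b$ algebraic. For a generic product of $g$ elliptic curves with disconnected real locus, it predicts $(\frac12-o(1))\cdot4^g$ independent algebraic classes. The true number is at most $(2+2^{1/3}+2^{-2/3})^g<3.9^g$.

The new condition is empty for one-cycles, and this leads to a positive result without any genericity hypothesis. Let $\ca A_g(\RR)$ be the moduli space of principally polarized real abelian varieties of dimension $g$, with its real-analytic topology.

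\begin{theorem}\label{thm:onecycles}
Every elliptic product satisfies the real integral Hodge conjecture for one-cycles. For every $g$, the abelian varieties that satisfy the real integral Hodge conjecture for one-cycles are dense in $\ca A_g(\RR)$.
\end{theorem}

\noindent
For $g=3$, the first assertion answers \cite[Question 9.3]{dGF}. The second is a real counterpart, torsion classes included, of the density theorem of Beckmann and de Gaay Fortman \cite{BdGF}.

\medskip
The proof of Theorem \ref{thm:main} has two independent halves, whose bounds turn out to match.
\begin{enumerate}
\item We construct one-cycles on threefolds and take their exterior products (Section \ref{sec:existence}). The one-cycles are images of genus three curves under isogenies. This idea goes back to Nori \cite{Nori89}, and we use it through a variant, with level structure, of the density of real Hecke orbits \cite[Theorem 1.5]{dGF}.
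\item We prove that the real locus of a cycle of dimension $d$ cannot detect a product of fewer than $3d$ odd classes (Section \ref{sec:vanishing}). The difficulty is that a real cycle spreads out only over a ramified cover of the moduli space, whose real points may stay away from the boundary. So it cannot be specialized to a degenerate fibre. Instead, we restrict its invariant to a linear section of the base, chosen over $\RR(\!(\varpi)\!)$ so that many of the elliptic curves degenerate at \emph{each} of its points. On the Berkovich space of this section, the invariant vanishes for degree reasons.
\end{enumerate}
The second half is a statement with finite coefficients in the spirit of Nori's connectivity theorem \cite{Nori93}. Controlling a cyclic cover by degenerating an elliptic curve is an idea of Gabber \cite{Gabber}; see also \cite{BO}. Degenerations in several parameters are central to \cite{EGFS}, although we use none of the results of that paper. Algebraic independence is essential to the second half, and we do not decide whether the real integral Hodge conjecture holds in all codimensions for elliptic products over number fields, or for powers of a single curve.

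\section{The real integral Hodge conjecture for elliptic products}\label{sec:cohomology}

\subsection{Generalities}

Let $A$ be a real abelian variety of dimension $g$, and let $\sigma$ be the generator of $G$. We abbreviate $\HH^i_G(A(\CC),M)$ to $\HH^i_G(A,M)$, and identify $\HH^i_G(A,\FF)$ with $\HH^i_{\et}(A,\FF)$. Let $\omega$ denote the generator of $\HH^1(G,\ZZ(1))$, as well as its reduction modulo two. For an equivariant class $\alpha$, we write
\[
\alpha|_{A(\RR)}\in\HH^\ast_G(A(\RR),\FF)=\HH^\ast(A(\RR),\FF)[\omega]
\]
for the restriction of its reduction modulo two.

As $A(\RR)$ is a union of tori, the Steenrod squares of positive degree vanish on its cohomology. Hence the group $\HH^{2k}_G(A,\ZZ(k))_0$ defined by the topological condition of \cite{BW20} (see also \cite[\S2.1]{dGF}) consists of the classes $\alpha$ such that
\[
\alpha|_{A(\RR)}=\psi(\alpha)\cdot\omega^k\qquad\text{for some }\psi(\alpha)\in\HH^k(A(\RR),\FF).
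\]
Such a class belongs to $\Hdg^{2k}_G(A,\ZZ(k))_0$ if its image in $\HH^{2k}(A(\CC),\ZZ(k))$ is a Hodge class. The map $\psi$ sends the class of a cycle to its Borel-Haefliger class. Both $\psi$ and the topological condition are compatible with products, pull-backs and push-forwards \cite[\S1.6]{BW20}.

We shall use three standard facts.
\begin{enumerate}
\item[(F1)] The Hochschild-Serre spectral sequence $\HH^i(G,\HH^j(A(\CC),\ZZ(k)))\Rightarrow\HH^{i+j}_G(A,\ZZ(k))$ degenerates. The torsion subgroup of its abutment is $F^1$ and is killed by two \cite[\S2.2]{dGF}.
\item[(F2)] The restriction $\HH^i_G(A,\FF)\to\HH^i_G(A(\RR),\FF)$ is bijective for $i>2g$ \cite[Lemma 9.5]{dGF}.
\item[(F3)] Let $\int_A\colon\HH^{2g+\ell}_G(A,\FF)\to\HH^\ell(G,\FF)$ be the trace map. It is an edge map of the spectral sequence, so it vanishes on $F^{\ell+1}$. The normal bundle of $A(\RR)$ has equivariant Euler class $\omega^g$, so the localization formula reads $\omega^g\int_A\beta=\int_{A(\RR)}\beta|_{A(\RR)}$.
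\end{enumerate}

\subsection{The topological condition}

From now on, $A$ is an elliptic product. If $\mu$ is a monomial of type $(a,b,c)$, we call $a-b$ its \emph{level} and $a+b+2c$ its \emph{length}. We say that $\mu$ is \emph{good} if $a\geq2b+c$. Equivalently, its level is at least one third of its length.

Let $\mu^\vee$ be the monomial obtained from $\mu$ by the exchanges $1\leftrightarrow p$, $e\leftrightarrow x$ and $u\leftrightarrow v$. The $\mu^\vee$ form the basis dual to the $\mu$ under Poincar\'e duality on $A(\RR)$, as one checks on each factor. If $\mu$ has degree $k$ and level $\ell$, then $\mu^\vee$ has degree $g-k$ and level $-\ell$.

\begin{lemma}\label{lem:lifts}
For a monomial $\mu$ of degree $k$ and level $\ell$, there exists $\widetilde\mu\in\HH^{2k-\ell}_G(A,\ZZ(k-\ell))$ such that $\widetilde\mu|_{A(\RR)}=\mu\,\omega^{k-\ell}$.
\end{lemma}

\begin{proof}
By taking products, we may assume that $A$ has a single factor. For $1$ and $p$, take the cycle classes of $A$ and of the origin. An elliptic curve with disconnected real locus is $G$-homeomorphic to $S^1\times S^1$, where $\sigma$ acts trivially on the first circle and by a reflection on the second. Let $\widetilde x$ and $\widetilde e$ be the pull-backs of generators of the reduced equivariant cohomology of these pointed circles in degree one, with coefficients $\ZZ$ and $\ZZ(1)$ respectively. They restrict to $x$ and $e\,\omega$.

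Finally, a class $u\in\HH^1(E(\CC),\FF)$ is induced by a character $\chi\colon E(\CC)\to S^1$. This character defines an equivariant map from $\Res_{\CC/\RR}(E)(\CC)$ to $S^1\times S^1$, where $\sigma$ now exchanges the two circles. On fixed points, this map is $\chi$. Its target is $G$-homeomorphic to an elliptic curve with connected real locus, and we let $\widetilde u$ be the pull-back of $\widetilde p$. The same applies to $v$.
\end{proof}

\noindent
Let $\alpha\in\HH^{2k}_G(A,\ZZ(k))_0$, and let $\alpha_\mu\in\FF$ be the coefficient in $\psi(\alpha)$ of a monomial $\mu$ of degree $k$ and level $\ell$. If $\eta\in\HH^{2g-2k+\ell}_G(A,\FF)$ is any class with $\eta|_{A(\RR)}=\mu^\vee\omega^{g-k+\ell}$, then (F3) gives
\begin{equation}\label{eq:coefficient}
\int_A\alpha\cdot\eta=\alpha_\mu\,\omega^{\ell}\qquad\text{in }\FF[\omega,\omega^{-1}].
\end{equation}
Such a class $\eta$ exists by Lemma \ref{lem:lifts}.

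\begin{proposition}\label{prop:torsion}
For $m\geq1$, the map $\psi$ identifies $F^m\HH^{2k}_G(A,\ZZ(k))_0$ with the span of the monomials of degree $k$ and level at least $m$.
\end{proposition}

\begin{proof}
If $\alpha\in F^m$ and $\ell<m$, the left-hand side of (\ref{eq:coefficient}) vanishes by (F3). So $\psi(\alpha)$ lies in the indicated span. Conversely, if $\mu$ has degree $k$ and level $\ell\geq m$, then $\omega^\ell\widetilde\mu$ belongs to $F^m\HH^{2k}_G(A,\ZZ(k))_0$ and is sent to $\mu$.

Suppose that $\alpha\in F^1$ and $\psi(\alpha)=0$. By (F2), the class $\omega^N\alpha$ is divisible by two for large $N$, so that $\omega^{N+1}\alpha=0$. For any $G$-module $M$ and any $i\geq1$, multiplication by $\omega$ is a bijection $\HH^i(G,M)\to\HH^{i+1}(G,M(1))$. By (F1), multiplication by $\omega$ is therefore injective on $F^1$. Hence $\alpha=0$.
\end{proof}

\subsection{K\"unneth projectors}\label{sec:projectors}

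For an elliptic curve $E$, consider the cycles $\delta^+=E\times0+0\times E$ and $\delta^-=\Delta_E-\delta^+$ on $E\times E$. They induce the projectors onto the even and the odd cohomology. Put
\[
\pi_n=\sum_{I\subset\{1,\dots,g\},\ |I|=n}\ \prod_{i\in I}\delta^-_{E_i}\times\prod_{i\notin I}\delta^+_{E_i}.
\]
This cycle on $(A\times A)_\CC$ is $G$-invariant, so it descends to $A\times A$. One has $\sum_n\pi_n=\Delta_A$.

\begin{lemma}\label{lem:projectors}
On $\HH^\ast(A(\RR),\FF)$, the correspondence $\pi_n$ fixes the monomials of length $n$ and kills the other monomials.
\end{lemma}

\begin{proof}
We may assume that $A$ has a single factor. On a real elliptic curve, $\delta^+$ fixes $1$ and $p$, and kills $e$ and $x$. On $\Res_{\CC/\RR}(E)$, pairs of conjugate components of a cycle do not contribute to its Borel-Haefliger class. The $G$-stable components of the $\pi_n$ are the Weil restrictions of $\Delta_E$, $E\times0$ and $0\times E$. Their coefficients are $(0,1,1)$ in $\pi_0$, they are $(0,-2,-2)$ in $\pi_1$, and $(1,1,1)$ in $\pi_2$. So $\pi_0$, $\pi_1$ and $\pi_2$ act on $\HH^\ast(E(\CC),\FF)$ as $\delta^+$, $0$ and $\delta^-$.
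\end{proof}

\section{One-cycles from curves of genus three}\label{sec:existence}

In this section, we construct all the cycles that we need.

\begin{proposition}\label{prop:existence}
Let $A$ be an elliptic product. Every good monomial $\mu$ equals $\psi(\alpha)$ for some algebraic class $\alpha$. If the level of $\mu$ is positive, one can take $\alpha$ to be torsion.
\end{proposition}

\subsection{Hecke orbits with level structure}

Let $A$ be a principally polarized real abelian threefold, and let $C$ be a non-hyperelliptic real curve of genus three, embedded in its Jacobian $J$ by means of a real point. Suppose that we are given a $G$-equivariant symplectic isomorphism
\[
\phi\colon\HH_1(C(\CC),\ZZ)\xrightarrow{\ \sim\ }\Lambda=\HH_1(A(\CC),\ZZ).
\]
It induces a homeomorphism $\phi\colon J(\RR)\to A(\RR)=(\Lambda_\RR/\Lambda)^G$, which need not be algebraic.

\begin{lemma}\label{lem:hecke}
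The class $\phi_\ast[C(\RR)]\in\HH_1(A(\RR),\FF)$ is the class of a one-cycle on $A$.
\end{lemma}

\begin{proof}
Let $\ca D$ be the space of complex structures on $\Lambda_\RR$ which anti-commute with $\sigma$ and are polarized by the symplectic form. It contains the complex structure $I_A$ of $A$ and, via $\phi$, the complex structure $I_J$ of $J$. Let $\Lambda^\pm$ be the eigenlattices of $\sigma$. The centralizer of $\sigma$ in $\mathrm{Sp}(\Lambda_\QQ)$ is $\GL(\Lambda^+_\QQ)$, which acts on $\Lambda^-_\QQ$ by the dual representation. Its real points act transitively on $\ca D$, since $\ca D$ is identified with the space of positive definite forms on $\Lambda^+_\RR$.

As $C$ is non-hyperelliptic of genus three, the period map is a local isomorphism on the Kuranishi space of $C$. It is also $G$-equivariant. So there is a neighbourhood $\Omega\subset\ca D$ of $I_J$ whose points are the Jacobians of small real deformations $C'$ of $C$. By continuity, these curves, embedded by means of a real point close to the given one, all have class $\phi_\ast[C(\RR)]$ in $\HH_1((\Lambda_\RR/\Lambda)^G,\FF)$.

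By weak approximation for $\GL_3$ at the places $2$ and $\infty$, there exists $h\in\GL(\Lambda^+_\QQ)$ such that $h^{-1}I_Ah\in\Omega$ and $h\in1+2\,\End(\Lambda)\otimes\ZZ_{(2)}$. Let $C'$ be the curve corresponding to $h^{-1}I_Ah$, and choose an odd integer $N$ with $Nh\in\End(\Lambda)$. Then $Nh$ defines an isogeny $J(C')\to A$ over $\RR$. We have $Nh=1+2h'$ for a $G$-endomorphism $h'$ of $\Lambda$. Since $\pi_0(A(\RR))$ is killed by two, $Nh$ preserves each component of $(\Lambda_\RR/\Lambda)^G$, and it acts as the identity on the homology modulo two of that component. So the push-forward of $C'$ has the required class.
\end{proof}

\subsection{Two threefolds}

\begin{lemma}\label{lem:threefolds}
The following classes are images under $\psi$ of algebraic torsion classes.
\begin{enumerate}
\item The class $x_1x_2e_3$ on a product $A=E_1\times E_2\times E_3$ of real elliptic curves with disconnected real locus.
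\item The classes $xu$ and $xv$ on $A=E\times\Res_{\CC/\RR}(E')$, where $E(\RR)$ is disconnected.
\end{enumerate}
\end{lemma}

\begin{proof}
We give $A$ the product principal polarization. In both cases, $\pi_3$ kills $\HH^4(A(\CC),\ZZ)$, so that $\pi_3(\Gamma)$ has torsion class for any one-cycle $\Gamma$. By Lemma \ref{lem:projectors}, it suffices to find $\Gamma$ whose Borel-Haefliger class has the prescribed component of length three.

We will use smooth plane quartics $C$ such that $C(\RR)$ divides $C(\CC)$ into two halves; see \cite{GH}. Take the base point on an oval $C_0$. If $\beta$ is an arc from $C_0$ to another oval, then the Abel-Jacobi map sends that oval into the component of $J(\RR)$ containing the half-period $\frac12[\beta-\sigma\beta]$.

(1). The lattice $\Lambda$ has a symplectic basis $f_i,f_i'$ with $\sigma f_i=f_i$ and $\sigma f_i'=-f_i'$, such that $x_i(f_j)=e_i(f_j'/2)=\delta_{ij}$. Let $C$ be a quartic with four ovals $C_0,\dots,C_3$. Each half of $C(\CC)$ is a sphere with four holes. In one half, choose disjoint arcs $\beta_i$ from $C_0$ to $C_i$. Up to signs, the classes $\gamma_i=[C_i]$ and $\gamma_i'=[\beta_i-\sigma\beta_i]$ with $1\leq i\leq3$ form a symplectic basis. Define $\phi$ by
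\begin{align*}
(\gamma_1,\gamma_2,\gamma_3)&\longmapsto(f_3,\ f_1-f_3,\ f_2-f_3),\\
(\gamma_1',\gamma_2',\gamma_3')&\longmapsto(f_1'+f_2'+f_3',\ f_1',\ f_2').
\end{align*}
This map is symplectic and equivariant. On the images of $C_0,C_1,C_2,C_3$, the function $(e_1,e_2,e_3)$ takes the values $(0,0,0)$, $(1,1,1)$, $(1,0,0)$, $(0,1,0)$. So a product $e_ie_j$ with $i\neq j$ is non-zero only on $\phi(C_1)$, which has class $f_3$. Therefore the pairings of $\phi_\ast[C(\RR)]$ with $e_1e_2x_3$, $e_1x_2e_3$ and $x_1e_2e_3$ are $1$, $0$ and $0$. The component of length three of the cycle given by Lemma \ref{lem:hecke} is thus $x_1x_2e_3$.

(2). There is an orthogonal decomposition $\Lambda=(\ZZ f\oplus\ZZ f')\oplus M\oplus\sigma M$, with $f,f'$ as before and $M=\HH_1(E'(\CC),\ZZ)$. Let $C$ be a quartic with two nested ovals $C_0,C_1$. Each half of $C(\CC)$ is a torus with two holes. Hence $\HH_1(C(\CC),\ZZ)$ has a decomposition of the same shape, in which $[C_1]$ and $[\beta-\sigma\beta]$ play the roles of $f$ and $f'$, for an arc $\beta$ from $C_0$ to $C_1$. This gives an equivariant symplectic isomorphism with $\Lambda$. Fix $m\in M$, put $y=m+\sigma m$, and let $\phi$ be the composition of this isomorphism with the equivariant symplectic automorphism
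\[
z\longmapsto z+\langle z,f'\rangle\,y+\langle z,y\rangle\,f'
\]
of $\Lambda$. The latter fixes $f'$ and sends $f$ to $f+y$. So $e$ vanishes on $\phi(C_0)$ and equals one on $\phi(C_1)$, and the projection of $\phi(C_1)$ to $E'(\CC)$ has class $m$. The pairings of $\phi_\ast[C(\RR)]$ with $ev$ and $eu$ are therefore $v(m)$ and $u(m)$. The component of length three of the resulting cycle is $v(m)\,xu+u(m)\,xv$, and $m$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:existence}]
A good monomial of type $(a,b,c)$ is an exterior product of $b$ classes as in Lemma \ref{lem:threefolds}(1), of $c$ classes as in Lemma \ref{lem:threefolds}(2), of $a-2b-c$ classes $x$, and of classes $1$ and $p$. The class $x$ is that of the zero-cycle $[P]-[0]$, where $P$ is a real point outside the identity component, and the equivariant class of this zero-cycle is torsion. We take the exterior product of all these cycles. Its class is torsion as soon as $a\geq1$.
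\end{proof}

\section{A vanishing theorem}\label{sec:vanishing}

This section is devoted to the converse of Proposition \ref{prop:existence}.

\subsection{Statement}\label{sec:statement}

Let $A$ be an elliptic product of dimension $n$. For each factor of $A$, choose an isogeny of degree two onto the corresponding real or complex elliptic curve, defined over $\RR$ in the first case. Together with their conjugates, these isogenies pull back to $n$ \'etale double covers $q_1,\dots,q_n$ of $A_\CC$, which are permuted by $G$. The complex
\begin{equation}\label{eq:complex}
\ca C=\bigotimes_{i=1}^n\big[\,q_{i\ast}\FF\xrightarrow{\ \mathrm{tr}\ }\FF\,\big],
\end{equation}
placed in degrees $0,\dots,n$, is a $G$-equivariant resolution of $\FF$. Its last term is $\FF$. The inclusion $\FF[-n]\to\ca C$ thus defines a class $\eta\in\HH^n_G(A,\FF)$.

Topologically, $\ca C$ is the augmented chain complex of the fibrewise join of the $q_i$. So $\eta$ is the top Stiefel-Whitney class of the equivariant vector bundle $L_1\oplus\dots\oplus L_n$, where $L_i$ is the real line bundle attached to $q_i$. It is a product of one class for each factor of $A$.
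\begin{itemize}
\item A real elliptic curve contributes the class of its double cover. This can be any non-zero element of $\HH^1_G(E,\FF)$ that vanishes at the origin; in particular, it can be $\widetilde x$ or $\widetilde e$.
\item Consider a factor $\Res_{\CC/\RR}(E)$, and let $u'\in\HH^1(E(\CC),\FF)$ be the class of the chosen cover, with line bundle $L$. Over the real locus, the bundle is $L\oplus L$ with $\sigma$ exchanging the summands. So the contribution of this factor restricts to $u'(u'+\omega)=u'\omega$.
\end{itemize}

\begin{theorem}\label{thm:vanishing}
Assume that $A$ is generic. If $Z\subset A$ is a subvariety of dimension $d>n/3$, then
\[
\int_A[Z]\cdot\eta=0\qquad\text{in }\HH^{n-2d}(G,\FF).
\]
\end{theorem}

\subsection{Two tools}

The first tool is the Lefschetz theorem for quasi-projective varieties \cite[Part II, \S1.2]{GM}, in the following form.
\begin{enumerate}
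\item[(L)] Let $S$ be a smooth connected complex variety of dimension $n$, with a quasi-finite morphism to $\mathbb A^n$. If $Y$ is the preimage of a general affine subspace of dimension $m$, then $\HH^i(S,Y;\FF)=0$ for $i\leq m$.
\end{enumerate}

The second tool is non-archimedean geometry. Let $K=\RR(\!(\varpi)\!)$ and $K'=\CC(\!(\varpi)\!)$. For a separated $K$-scheme $V$ of finite type, let $V^{\an}$ be its Berkovich analytification, and let $|V|$ be the topological space underlying $(V_{K'})^{\an}$. The group $G$ acts on $|V|$. An \'etale sheaf on $V^{\an}$ is a $G$-equivariant \'etale sheaf on $(V_{K'})^{\an}$. Restricting it to open subsets defines the direct image $\lambda_\ast$ of a morphism from the \'etale topos of $V^{\an}$ to the topos of $G$-sheaves on $|V|$. This morphism is functorial in $V$, and $\lambda_\ast\FF=\FF$. We need the following results.
\begin{enumerate}
\item[(B1)] One has $\HH^i_{\et}(V,\FF)=\HH^i_{\et}(V^{\an},\FF)$. For a proper morphism $\rho$, the formation of $R\rho_\ast\FF$ commutes with analytification \cite[\S7.1, \S7.5]{Ber93}.
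\item[(B2)] If $\rho\colon W\to Y$ is proper with fibres of dimension at most $d$, then $|\rho|\colon|W|\to|Y|$ is a proper map of locally compact Hausdorff spaces, whose fibres have topological dimension at most $d$ \cite[\S3.2, \S3.4]{Ber90}. By proper base change, $R^i|\rho|_\ast=0$ for $i>d$.
\end{enumerate}

\subsection{Proof of the vanishing theorem}

\begin{proof}[Proof of Theorem \ref{thm:vanishing}]
Put $m=n-2d$. We may assume that $m\geq0$. The hypothesis says that $m<d$.

\medskip\noindent
Step 1: \emph{Spreading out.} Each factor $E_i$ of $A_\CC$ has an equation
\begin{equation}\label{eq:weierstrass}
w^2=z\big((z-\kappa_i)^2-t_i\big),\qquad\kappa_i=\pm1,\quad t_i\neq0,1,
\end{equation}
such that $q_i$ is obtained by extracting a square root of $z$. Indeed, one first obtains an equation $w^2=z(z^2+c_1z+c_2)$ with this property. Then $c_1\neq0$ because $j(E_i)\neq1728$, and one rescales $z$ by a square. We choose these equations over $\RR$ for the real factors, and conjugate to each other for the two curves arising from a Weil restriction. Since $j(E_i)\in\QQ(t_i)$, the numbers $t_1,\dots,t_n$ are algebraically independent over $\QQ$.

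Now let the $t_i$ vary. Put $U=\mathbb A^1\setminus\{0,1\}$. Let $T$ be the product of one copy of $U_\QQ$ for each real elliptic factor of $A$, and one copy of $\Res_{\QQ(i)/\QQ}(U_{\QQ(i)})$ for each Weil restriction. The equations (\ref{eq:weierstrass}) define an abelian scheme $\ca X\to T$, and (\ref{eq:complex}) extends $\eta$ to a class in $\HH^n_{\et}(\ca X_\RR,\FF)$. The variety $A$ is the fibre over a real point of $T$ which lies over the generic point.

The subvariety $Z$ is defined over a finitely generated extension of $\QQ(T)$ contained in $\RR$. By generic smoothness and generic flatness, it is therefore the fibre at a real point $P$ of a flat family of subschemes, parametrized by a $\QQ$-variety which is smooth over $T$. We extend scalars to $\RR$ and cut this parameter space transversally to its fibre through $P$. We obtain a connected variety $S$, \'etale over $T_\RR$, with a point $P\in S(\RR)$, and a closed subscheme $\ca Z\subset\ca X_S$ such that
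\[
\rho\colon\ca Z\to S\quad\text{is proper and flat of relative dimension }d,\qquad\text{and}\qquad\ca Z_P=Z .
\]
The trace morphism $\mathrm{Tr}\colon R\rho_\ast\FF\to\FF[-2d]$ commutes with base change \cite[Exp.~XVIII, Th\'eor\`eme 2.9]{SGA4}. It defines a class
\[
\xi=\mathrm{Tr}(\eta|_{\ca Z})\in\HH^m_{\et}(S,\FF),\qquad\text{with}\qquad\xi|_P=\int_A[Z]\cdot\eta .
\]

\medskip\noindent
Step 2: \emph{A linear section close to the boundary.} Let $\tau_0=1,\tau_1,\dots,\tau_n$ be the elementary symmetric functions of the $t_i$. They are defined over $\RR$, and $(\tau_1,\dots,\tau_n)\colon S\to\mathbb A^n_\RR$ is quasi-finite. Choose elements $\epsilon_{lj}\in\varpi\,\RR[\![\varpi]\!]$, and define $Y\subset S_K$ by the equations
\begin{equation}\label{eq:section}
\tau_l=\sum_{j=0}^m\epsilon_{lj}\,\tau_j,\qquad l=m+1,\dots,n .
\end{equation}
The affine subspaces (\ref{eq:section}) are Zariski dense in the variety of affine subspaces of dimension $m$. The variety $S$ is geometrically connected because it has a real point, and $\overline K$ is isomorphic to $\CC$ as an abstract field. So by (L), we can choose the $\epsilon_{lj}$ such that the \'etale cohomology of the pair $(S_{\overline K},Y_{\overline K})$ vanishes in degrees at most $m$. By the Hochschild-Serre spectral sequence, the same holds for $(S_K,Y)$. Hence the restriction
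\[
\HH^m_{\et}(S_K,\FF)\longrightarrow\HH^m_{\et}(Y,\FF)
\]
is injective. As $\HH^m(\RR,\FF)\to\HH^m(K,\FF)$ is injective too, it suffices to prove that $\xi|_Y=0$.

\medskip\noindent
Step 3: \emph{Let $W=\ca Z\times_SY$. Every point of $|W|$ has a neighbourhood on which at least $n-m$ of the covers $q_i$ are split.} Fix a point, and let $l$ be the number of indices $i$ such that $|t_i|\geq1$ at this point. Then
\[
|\tau_l|=\prod_{|t_i|\geq1}|t_i|=\max_{0\leq j\leq n}|\tau_j|>0 .
\]
Since $|\epsilon_{lj}|<1$, this contradicts (\ref{eq:section}) if $l>m$. So $|t_i|<1$ for at least $n-m$ indices.

Let $i$ be such an index. Over the locus $|t_i|<1$, the curve (\ref{eq:weierstrass}) is covered by the two open sets $\{|z-\kappa_i|<1\}$ and $\{|z-\kappa_i|^2>|t_i|\}$, the second of which contains the origin. On the first one, $q_i$ is given by a square root of the unit $\kappa_i(1+\kappa_i(z-\kappa_i))=z$. On the second one, by (\ref{eq:weierstrass}), it is given by a square root of the unit $1-t_i/(z-\kappa_i)^2$. The binomial series provides both square roots, since $\kappa_i$ is a square in $K'$ and the residue characteristic is zero. This proves Step 3.

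\medskip\noindent
Step 4: \emph{The class $\xi|_Y$ vanishes.} Consider the following complex of $G$-sheaves on $|W|$:
\[
\ca K=\bigotimes_{i=1}^n\big[\,\lambda_\ast q_{i\ast}\FF\longrightarrow\FF\,\big].
\]
It maps naturally to $\lambda_\ast\ca C$, hence to $R\lambda_\ast\ca C=R\lambda_\ast\FF$, compatibly with the inclusions of the last terms. Thus the restriction of $\eta$ to $W^{\an}$ comes from a class $\eta'\in\HH^n_G(|W|,\ca K)$.

Near a point where $q_i$ is split, the $i$-th factor of $\ca K$ has cohomology only in degree zero. Elsewhere, it has cohomology in degrees zero and one. By Step 3, the cohomology sheaves of $\ca K$ vanish in degrees greater than $m$. By (B2), those of $R|\rho|_\ast\ca K$ vanish in degrees greater than $m+d$.

By (B1), the restriction of $\xi$ to $Y^{\an}$ is the image of $\eta'$ under the map induced by
\[
R|\rho|_\ast\ca K\longrightarrow R|\rho|_\ast R\lambda_\ast\FF=R\lambda_\ast R\rho^{\an}_\ast\FF\xrightarrow{\ \mathrm{Tr}\ }R\lambda_\ast\FF[-2d].
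\]
This is a morphism in the derived category of $G$-sheaves on $|Y|$. Its source lies in degrees at most $m+d$, and its target in degrees at least $2d$. As $m<d$, it is zero. By (B1) again, we conclude that $\xi|_Y=0$.
\end{proof}

\begin{remark}
The inequality $d>n/3$ cannot be weakened. For $n\geq3d$, Proposition \ref{prop:existence} gives a $d$-cycle of class $x_1\cdots x_{n-d}\,e_{n-d+1}\cdots e_n$ on any product of $n$ elliptic curves with disconnected real locus, and this cycle pairs non-trivially with a class $\eta$.
\end{remark}

\section{Algebraic classes on elliptic products}

\subsection{The image of the cycle class map}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
The first assertion is part of Proposition \ref{prop:existence}. Assume that $A$ is generic. Let $\alpha$ be an algebraic class, and let $\mu$ be a monomial of type $(a,b,c)$ with $a<2b+c$. We must show that $\alpha_\mu=0$.

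Restrict $\alpha$ to the origin in the factors where $\mu$ has the entry $1$, and push it forward along the factors where $\mu$ has the entry $p$. The first operation extracts the coefficient of $1$ in the factor concerned, and the second extracts the coefficient of $p$. Both preserve algebraic classes. So we may assume that $\mu$ has no entries $1$ or $p$. Then $A$ has dimension $n=a+b+2c$, and $\alpha$ is the class of a cycle of codimension $a+c$, that is, of dimension $d=b+c$. The inequality $a<2b+c$ says that $d>n/3$.

By Section \ref{sec:statement}, we can choose the double covers so that $\eta|_{A(\RR)}=\mu^\vee\omega^{a+c}$. Equation (\ref{eq:coefficient}) and Theorem \ref{thm:vanishing} now give $\alpha_\mu=0$.
\end{proof}

\begin{lemma}\label{lem:hodge}
Let $A$ be a generic elliptic product, and let $\alpha\in\Hdg^{2k}_G(A,\ZZ(k))_0$. Then $\alpha$ is the sum of an algebraic class and a torsion class, and $\pi_n(\alpha)$ is torsion for $n\geq1$.
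\end{lemma}

\begin{proof}
The curves $E_i$ are pairwise non-isogenous and have no complex multiplication, so the Hodge group of $A_\CC$ is $\mathrm{SL}_2^g$ \cite{Imai}. Hence the classes of the subvarieties $\prod_{i\in I}E_i\times\{0\}$ form a basis of the integral Hodge classes. They are killed by $\pi_n$ for $n\geq1$. The group $G$ permutes these subvarieties, so a $G$-invariant Hodge class is the class of a $G$-invariant cycle. We conclude by (F1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\alpha$ is algebraic, and let $n\geq1$. By Lemma \ref{lem:hodge}, the class $\pi_n(\alpha)$ lies in $F^1$. By Theorem \ref{thm:basis} and Lemma \ref{lem:projectors}, its image under $\psi$ is a sum of good monomials of length $n$. These have level at least $n/3$, so $\pi_n(\alpha)\in F^{\lceil n/3\rceil}$ by Proposition \ref{prop:torsion}.

Conversely, suppose that $\pi_n(\alpha)\in F^{\lceil n/3\rceil}$ for all $n$. We have just seen that algebraic classes satisfy this condition, so by Lemma \ref{lem:hodge} we may assume that $\alpha$ is torsion. By Proposition \ref{prop:torsion} and Lemma \ref{lem:projectors}, each $\psi(\pi_n(\alpha))$ is then a sum of good monomials of positive level. By Proposition \ref{prop:existence}, there is an algebraic torsion class $\alpha'$ with $\psi(\alpha')=\psi(\alpha)$. Proposition \ref{prop:torsion} gives $\alpha=\alpha'$.
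\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:failure}]
By Lemma \ref{lem:hodge}, Propositions \ref{prop:torsion} and \ref{prop:existence}, and Theorem \ref{thm:basis}, the cokernel of (\ref{eq:cl}) is an $\FF$-vector space with a basis indexed by the monomials of degree $k$ whose type satisfies
\begin{equation}\label{eq:bad}
b<a<2b+c .
\end{equation}
These inequalities force $b+c\geq2$. So if such a monomial exists, then $r\geq a\geq1$, and
\begin{equation}\label{eq:range}
r+2s\geq a+b+2c\geq5,\qquad k\geq a+c\geq3,\qquad g-k\geq b+c\geq2 .
\end{equation}
Conversely, suppose that $r\geq1$ and $r+2s\geq5$. According as $s=0$, $s=1$ or $s\geq2$, some five-dimensional product of factors of $A$ carries a monomial of degree three and type $(3,2,0)$, $(2,1,1)$ or $(1,0,2)$. Multiplying it by classes $1$, $p$ and $u$ on the remaining factors, we obtain monomials that satisfy (\ref{eq:bad}) in every degree between $3$ and $g-2$.
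\end{proof}

\subsection{One-cycles}

\begin{proof}[Proof of Theorem \ref{thm:onecycles}]
We may assume that $g\geq2$. Let $A$ be any elliptic product of dimension $g$. By (\ref{eq:range}), every monomial of degree $g-1$ and positive level is good. So all torsion classes in $\Hdg^{2g-2}_G(A,\ZZ(g-1))_0$ are algebraic, by Propositions \ref{prop:torsion} and \ref{prop:existence}. By \cite[Theorem 5.2]{dGF}, a principally polarized real abelian variety satisfies the real integral Hodge conjecture for one-cycles modulo torsion as soon as $\theta^{g-1}/(g-1)!$ is the class of a real cycle. For the product polarization of $A$, this is the class of the $G$-invariant cycle $E_1+\dots+E_g$. The first assertion follows.

The components of $\ca A_g(\RR)$ are distinguished by the real part $\frac12M$ of a normalized period matrix. Up to a permutation of the basis, $M$ is a direct sum of blocks $(0)$, $(1)$ and $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$; see \cite[\S3.2]{dGF}. These blocks are realized by elliptic curves with disconnected real locus, by elliptic curves with connected real locus, and by Weil restrictions. So every component contains an elliptic product $A$.

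Choose two distinct primes larger than $g$. By \cite[Theorem 1.5]{dGF}, the principally polarized varieties $(B,\theta)$ which admit a real isogeny $f\colon A\to B$, of degree $N$ a product of powers of these primes, are dense in the component of $A$. Let $D$ be the cokernel of (\ref{eq:cl}) for one-cycles on such a $B$. Since $f_\ast f^\ast=N$, the first assertion shows that $N$ kills $D$. On the other hand, multiplication by $\theta^{g-2}$ maps $\HH^2(B(\CC),\ZZ)$ isomorphically onto $\HH^{2g-2}(B(\CC),\ZZ)$ after inverting $(g-1)!$. By the Lefschetz $(1,1)$ theorem, a norm argument and (F1), the group $D$ is therefore killed by a power of $2\cdot(g-1)!$. This integer is prime to $N$, so $D=0$.
\end{proof}

\end{document}
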